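\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Znn}{\mathbb{Z}_{\geqslant 0}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bzero}{\boldsymbol{0}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\inbox}[1]{\begin{center}\fbox{\begin{minipage}{14.8cm}#1\end{minipage}}\end{center}}

\theoremstyle{definition}
\newtheorem{pbm}{Problem}
\newtheorem{algo}{Algorithm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

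\title{A Simpler Algorithm for Multivariate Interpolation with Multiplicities
and Simultaneous Polynomial Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chowdhury, Jeannerod, Neiger, Schost, and Villard gave a fast probabilistic
algorithm for multivariate interpolation with multiplicities, a problem which
contains the interpolation step of the Guruswami-Sudan decoder. Their proof
rests on a solver for matrices of small displacement rank. Later deterministic
algorithms rest on the theory of shifted reduced and Popov bases. We give a
short proof that needs neither. The vanishing conditions are written as sums of
partial fractions, the expansions of these fractions at infinity are cut into
windows of equal length, and the resulting congruence is solved by one
divide-and-conquer recursion, which we prove in full. The only subroutines are
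multiplication, power series division, and Gaussian elimination. The algorithm
is deterministic, works over every field, and its cost bound has one logarithmic
factor fewer than the original one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Problems.}
Let $\K$ be a field. We study the two problems of Chowdhury, Jeannerod, Neiger,
Schost, and Villard~\cite{CJNSV15}. The first one comes from the list-decoding of
Reed-Solomon codes and of their relatives, where $n$ is the length of the code,
$\ell$ bounds the size of the list, and $m_1,\ldots,m_n$ are the multiplicities.

Boldface letters stand for $s$-tuples. We write
$\bY^{\bj}=Y_1^{j_1}\cdots Y_s^{j_s}$, $|\bj|=j_1+\cdots+j_s$, and
$\bj\cdot\bk=j_1k_1+\cdots+j_sk_s$, and we let $\be_1,\ldots,\be_s$ be the unit
tuples. The zero polynomial has degree $-\infty$.

\inbox{
\begin{pbm} \textsc{MultivariateInterpolation}
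\label{pbm:interp}

\medskip\noindent
\emph{Input:} positive integers $s,\ell,n,m_1,\ldots,m_n$, an integer $b$,
weights $\bk\in\Z^s$, and points $(x_r,\by_r)\in\K\times\K^s$ for
$1\le r\le n$, no two of which have the same $x_r$.

\medskip\noindent
\emph{Output:} $Q=\sum_{\bj}Q_{\bj}(X)\bY^{\bj}$ in $\K[X,\bY]$ with
\begin{enumerate}[(i)]
\item $Q\ne0$,
\item $Q_{\bj}=0$ whenever $|\bj|>\ell$,
\item $\deg(Q_{\bj})+\bj\cdot\bk<b$ for all $\bj$,
\item for each $r$, all monomials of $Q(X+x_r,\bY+\by_r)$ have total degree at
least $m_r$.
\end{enumerate}
\end{pbm}}

Condition (iv) says that $Q$ vanishes at $(x_r,\by_r)$ with multiplicity at
least $m_r$. The second problem is a form of Hermite-Pad\'e approximation with
several arbitrary moduli.

\inbox{
\begin{pbm} \textsc{SimultaneousPolynomialApproximations}
\label{pbm:approx}

\medskip\noindent
\emph{Input:} positive integers $\mu,\nu$ and, for $0\le i<\mu$ and
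$0\le j<\nu$, positive integers $M_i$ and $N_j$, a monic $P_i\in\K[X]$ of degree
$M_i$, and $F_{i,j}\in\K[X]$ of degree less than $M_i$.

\medskip\noindent
\emph{Output:} $Q_0,\ldots,Q_{\nu-1}$ in $\K[X]$ with
\begin{enumerate}[(a)]
\item $(Q_0,\ldots,Q_{\nu-1})\ne0$,
\item $\deg(Q_j)<N_j$ for each $j$,
\item $P_i$ divides $\sum_jF_{i,j}Q_j$ for each $i$.
\end{enumerate}
\end{pbm}}

Neither problem is assumed to have a solution. To \emph{solve} one of them means
to return a solution if there is one, and to report that there is none
otherwise.

\paragraph{Main complexity results and applications.}
As in~\cite{CJNSV15}, we count operations in $\K$, and $\omega$ is an exponent
for matrix multiplication that is valid over any ring. We let $\M(d)\ge d$ bound
the cost of a product in degree $d$ in $\K[X]$, with the usual
properties~\cite[Ch.~8]{GG13}: $\M(d)/d$ is nondecreasing, so that
$\M(d)+\M(d')\le\M(d+d')$, and $\M(2d)\in\OO(\M(d))$. In cost bounds, $\log$
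means $\max(1,\log_2)$.

\begin{thm}
\label{thm:interp}
Put $\Gamma=\{\bj\in\Znn^s : |\bj|\le\ell,\ \bj\cdot\bk<b\}$, $m=\max_rm_r$, and
\[
\varrho=\max\left(|\Gamma|,\binom{s+m-1}{s}\right),\qquad
M=\sum_{1\le r\le n}\binom{s+m_r}{s+1}.
\]
Over any field $\K$, Problem~\ref{pbm:interp} can be solved deterministically in
$\OO(\varrho^{\omega-1}\M(M)\log(M))$ operations.
\end{thm}

The main theorem of~\cite{CJNSV15} has the same hypotheses and the bound
$\OO(\varrho^{\omega-1}\M(M)\log(M)^2)$. Its algorithm draws $\OO(M)$ elements
from a subset of $\K$ of size at least $6(M+1)^2$ and succeeds with probability
at least $1/2$. Theorem~\ref{thm:interp} implies that statement, since our
algorithm draws nothing and always succeeds. The consequences for Reed-Solomon
codes are recalled in Section~\ref{sec:rs}. We derive Theorem~\ref{thm:interp}
from the next result, which implies~\cite[Theorem~2]{CJNSV15} in the same way.

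\begin{thm}
\label{thm:approx}
Put $\rho=\max(\mu,\nu)$ and $D=M_0+\cdots+M_{\mu-1}$. Over any field $\K$,
Problem~\ref{pbm:approx} can be solved deterministically in
$\OO(\rho^{\omega-1}\M(D)\log(D))$ operations.
\end{thm}

The proofs use the following three textbook routines, all deterministic, and no
other result from the literature.
\begin{itemize}
\item[\textbf{F1}] Two $\kappa\times\kappa$ matrices over $\K[X]$ of degree at
most $d$ are multiplied in $\OO(\kappa^\omega\M(d))$ operations, by working over
the ring $\K[X]/(X^{2d+1})$.
\item[\textbf{F2}] The first $L$ coefficients of a quotient of power series,
whose denominator has constant term $1$, are found in $\OO(\M(L))$
operations~\cite[\S9.1]{GG13}.
\item[\textbf{F3}] The reduced row echelon form of a matrix over $\K$ with at
most $\kappa$ rows and columns is found in $\OO(\kappa^\omega\log(\kappa))$
operations by recursive Gaussian elimination~\cite{IMH82,JPS13}. (The logarithm
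is the depth of the recursion, and can be dropped if $\omega>2$.)
\end{itemize}

\paragraph{Comparison with previous work.}
Our contribution is the proof: the cost bounds above can also be assembled from
existing results. Table~\ref{table:prev} shows the routes that we know of, and
what each of them relies on.

\begin{table}[ht]
\centering
\caption{Ways of solving Problem~\ref{pbm:approx} ($\star$ = probabilistic)}
\label{table:prev}
\medskip\small
\begin{tabular}{||l|l|p{6.3cm}||}
\hline
Reference & Cost & Main tools\\
\hline\hline
\cite{CJNSV15} with \cite{BJS08} $\star$ & $\OO(\rho^{\omega-1}\M(D)\log(D)^2)$
& displacement generators, random preconditioning, structured elimination\\
\hline
\cite{CJNSV15} with \cite{BJMS17} $\star$ & $\OO(\rho^{\omega-1}\M(D)\log(D))$
& the same, with faster structured products\\
\hline
\cite{CJNSV15} with \cite{KN26} & $\OO(\rho^{\omega-1}\M(D)\log(D))$
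& displacement generators, Popov forms, kernel bases, two M-Pad\'e problems\\
\hline
\cite{Neiger16} & $\tilde{\OO}(\rho^{\omega-1}D)$
& shifted Popov bases, recursions on the shift and on the equations\\
\hline
\emph{This paper} & $\OO(\rho^{\omega-1}\M(D)\log(D))$
& one recursion modulo powers of $X$\\
\hline
\end{tabular}
\end{table}

In~\cite{CJNSV15}, Problem~\ref{pbm:interp} is reduced to
Problem~\ref{pbm:approx} through Lagrange interpolants and Hasse derivatives,
extending work of Roth and Ruckenstein~\cite{RR00} and of Zeh, Gentner, and
Augot~\cite{ZGA11}. Displacement generators are then built and passed to the
solver of Bostan, Jeannerod, and Schost~\cite{BJS08}, which does most of the
work. One may substitute the faster solver of~\cite{BJMS17}, or the recent
deterministic solver of Khichane and Neiger~\cite{KN26}. The latter chains a
vector M-Pad\'e approximation, a polynomial linear system, and a simultaneous
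M-Pad\'e approximation, each with its own fast algorithm.

A second line of work computes a shifted minimal basis of the whole module of
relations, from which a solution can be read. This was done by Jeannerod, Neiger,
Schost, and Villard~\cite{JNSV16,JNSV17} for interpolation, and by
Neiger~\cite{Neiger16} for arbitrary moduli. These algorithms return more than
is asked here, and most of their effort goes into controlling the degrees in the
basis, which are unbalanced and not known in advance.

The ideas we use have the following origins. The recursion of
Section~\ref{subsec:rec} is that of Beckermann and Labahn~\cite{BL94}, in the
form \textsc{PM-Basis} due to Giorgi, Jeannerod, and Villard~\cite{GJV03}.
Describing solutions as combinations with coefficients of bounded degree also
goes back to~\cite{BL94}. Cutting unknowns into pieces and equations into
overlapping windows are the two partial linearizations of
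Storjohann~\cite{Storjohann06}. The expansions of $F_{i,j}/P_i$ are, up to
reversal and shifts, the series in the key equations
of~\cite{RR00,ZGA11,CJNSV15}, and the link between mosaic-Hankel systems and
matrix Pad\'e approximation is classical~\cite{LBC95}. Sums of partial fractions
are familiar as syndromes of Goppa codes.

The closest earlier arguments are~\cite[\S2.1]{Neiger16} and~\cite[\S5]{JNV20},
both in the spirit of Gupta and Storjohann~\cite{GS11}. They apply partial
linearization to obtain a Popov basis, once its degrees have been found by a
separate algorithm. Our point is that, for Problem~\ref{pbm:approx}, those degrees
are never needed: the bounds $N_j$ already say where to cut. Moreover, after
expansion at infinity the two linearizations together amount to copying
coefficients, by the single formula~\eqref{eq:H}. What remains of the recursion
is an equality of vector spaces, which is checked without reduced forms, normal
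forms, or displacement operators.

\paragraph{Outline of the paper.}
Section~\ref{sec:red} deduces Theorem~\ref{thm:interp} from
Theorem~\ref{thm:approx}, and Section~\ref{sec:solve} proves
Theorem~\ref{thm:approx}. Section~\ref{sec:rs} specializes the result to
decoding. Appendix~\ref{app:neg} supplies one detail of the reduction that arises
only when some weight is negative.

\section{Reducing Problem~\ref{pbm:interp} to Problem~\ref{pbm:approx}
by partial fractions}
\label{sec:red}

Conditions (ii) and (iii) say that
\begin{equation}
\label{eq:shape}
Q=\sum_{\bj\in\Gamma}Q_{\bj}(X)\bY^{\bj}
\quad\text{with}\quad \deg(Q_{\bj})<N_{\bj}:=b-\bj\cdot\bk .
\end{equation}
If $\Gamma$ is empty there is no solution, so we suppose it is not. Let
$c_r(\bi,\bj)\in\K$ be the coefficient of $\bY^{\bi}$ in $(\bY+\by_r)^{\bj}$.
For $\bi\in\Znn^s$ with $|\bi|<m$ and for $\bj\in\Gamma$, define polynomials
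$P_{\bi}$ and $F_{\bi,\bj}$ by
\begin{equation}
\label{eq:PF}
P_{\bi}=\prod_{r:\,m_r>|\bi|}(X-x_r)^{m_r-|\bi|},
\qquad
\frac{F_{\bi,\bj}}{P_{\bi}}
=\sum_{r:\,m_r>|\bi|}\frac{c_r(\bi,\bj)}{(X-x_r)^{m_r-|\bi|}} .
\end{equation}
Then $P_{\bi}$ is monic of some degree $M_{\bi}\ge1$, and
$\deg(F_{\bi,\bj})<M_{\bi}$.

\begin{lem}
\label{lem:poles}
A polynomial $Q$ as in~\eqref{eq:shape} satisfies \textup{(iv)} if and only if
$P_{\bi}$ divides $\sum_{\bj}F_{\bi,\bj}Q_{\bj}$ for all $\bi$ with $|\bi|<m$.
\end{lem}
\begin{proof}
The coefficient of $\bY^{\bi}$ in $Q(X,\bY+\by_r)$ is
$G_{r,\bi}=\sum_{\bj}c_r(\bi,\bj)Q_{\bj}$. Thus (iv) says that
$(X-x_r)^{m_r-|\bi|}$ divides $G_{r,\bi}$ whenever $m_r>|\bi|$. Now
\[
\frac{1}{P_{\bi}}\sum_{\bj}F_{\bi,\bj}Q_{\bj}
=\sum_{r:\,m_r>|\bi|}\frac{G_{r,\bi}}{(X-x_r)^{m_r-|\bi|}} .
\]
Since the $x_r$ are distinct, only the term of index $r$ can have a pole at
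$x_r$. Hence the sum is a polynomial if and only if each of its terms is.
\end{proof}

We have obtained an instance of Problem~\ref{pbm:approx} with
$\mu=\binom{s+m-1}{s}$ and $\nu=|\Gamma|$, so that $\rho=\varrho$. The sum $D$ of
the $M_{\bi}$ counts the triples $(r,h,\bi)$ with $h\ge0$ and $h+|\bi|<m_r$, so
that $D=M$.

\inbox{
\begin{algo} \textbf{From Problem~\ref{pbm:interp} to Problem~\ref{pbm:approx}.}
\label{algo:red}
\begin{enumerate}[\bf 1.]
\item Compute $c_r(\bi,\bj)$ for $1\le r\le n$, $|\bi|<m_r$, and $\bj\in\Gamma$.
\item Add up the fractions in~\eqref{eq:PF}, and return the $P_{\bi}$, the
$F_{\bi,\bj}$, and the $N_{\bj}$.
\end{enumerate}
\end{algo}}

\begin{prop}
\label{prop:red}
Problem~\ref{pbm:interp} reduces to an instance of Problem~\ref{pbm:approx} with
$\rho=\varrho$ and $D=M$, in $\OO(\varrho\,\M(M)\log(M))$ operations.
\end{prop}
\begin{proof}
Lemma~\ref{lem:poles} gives correctness. For Step~1, note that
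$c_r(\bi,\bzero)$ is $1$ for $\bi=\bzero$ and $0$ otherwise, and that
\begin{equation}
\label{eq:pascal}
c_r(\bi,\bj+\be_t)=y_{r,t}\,c_r(\bi,\bj)+c_r(\bi-\be_t,\bj),
\end{equation}
the last term being absent if $i_t=0$. There are at most $M$ pairs $(r,\bi)$
with $|\bi|<m_r$. So if $\bj$ ranges over a subset of $\Znn^s$ that is
\emph{downward closed} (stable under decreasing a positive coordinate), then
\eqref{eq:pascal} takes at most $2M$ operations for each $\bj$. When no weight is
negative, $\Gamma$ is downward closed and Step~1 costs $\OO(\varrho M)$.
Appendix~\ref{app:neg} obtains the same bound in the remaining case.

In Step~2, each sum has at most $M$ terms. We add them two by two along a
balanced binary tree, multiplying denominators and never cancelling factors. At
each of the $\OO(\log(M))$ levels, the degrees of the denominators add up to at
most $M_{\bi}$, so the level costs $\OO(\M(M_{\bi}))$. The total over all $\bi$
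and $\bj$ is $\OO(|\Gamma|\,\M(M)\log(M))$.
\end{proof}

Since $\omega\ge2$, Theorem~\ref{thm:interp} follows from
Proposition~\ref{prop:red} and Theorem~\ref{thm:approx}.

\section{Solving Problem~\ref{pbm:approx} through one matrix congruence}
\label{sec:solve}

\subsection{Solving congruences modulo a power of $X$}
\label{subsec:rec}

For $\delta\in\Z^\kappa$, let $\VV(\delta)$ be the space of column vectors
$p\in\K[X]^\kappa$ such that $\deg(p_h)<\delta_h$ for all $h$. In particular,
$p_h=0$ when $\delta_h\le0$. The next proposition says that imposing a congruence
on such a space yields another one, up to a change of variables.

\begin{prop}
\label{prop:rec}
Let $\sigma$ be a power of two, let $\delta\in\Z^\kappa$, and let $A$ be a matrix
over $\K[X]$ with $\kappa$ columns and at most $\kappa$ rows. In
$\OO(\kappa^\omega\M(\sigma)\log(\kappa\sigma))$ operations, one can compute
$\delta^*\in\Z^\kappa$ and a nonsingular $B\in\K[X]^{\kappa\times\kappa}$ of
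degree at most $\sigma$ such that $AB=0\bmod X^\sigma$ and
\begin{equation}
\label{eq:inv}
\{p\in\VV(\delta) : Ap=0\bmod X^\sigma\}\;=\;B\,\VV(\delta^*).
\end{equation}
\end{prop}
\begin{proof}
Only $A\bmod X^\sigma$ matters, so each call starts by truncating $A$.

\emph{The case $\sigma=1$.} Number the coordinates so that
$\delta_1\ge\cdots\ge\delta_\kappa$. Call $h$ a \emph{pivot} if column $h$ of
$A(0)$ is not a linear combination of the preceding columns. The pivot columns
are linearly independent. The reduced row echelon form of $A(0)$ identifies them,
and expresses every other column in terms of the pivot columns that precede it.
It thus gives a unit upper triangular $U\in\K^{\kappa\times\kappa}$ such that
$A(0)U$ agrees with $A(0)$ in the pivot columns and is zero in the others.

Since $\delta$ is nonincreasing, any upper triangular matrix over $\K$ maps
$\VV(\delta)$ into itself. This applies to $U$ and $U^{-1}$, so the elements of
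$\VV(\delta)$ are the vectors $Uz$ with $z\in\VV(\delta)$. Furthermore,
$AUz=0\bmod X$ if and only if $X$ divides $z_h$ for every pivot $h$. With
$\varepsilon_h=1$ for pivots and $\varepsilon_h=0$ otherwise, all requirements are
therefore met by
\[
B=U\operatorname{diag}(X^{\varepsilon_1},\ldots,X^{\varepsilon_\kappa}),
\qquad \delta^*=\delta-\varepsilon .
\]

\emph{The case $\sigma>1$.} A first call, on $(\sigma/2,\delta,A)$, returns
$(\delta',B_1)$. The matrix $A'=AB_1/X^{\sigma/2}$ has polynomial entries, and a
second call, on $(\sigma/2,\delta',A')$, returns $(\delta^*,B_2)$. Let
$B=B_1B_2$. This matrix is nonsingular of degree at most $\sigma$, and
$AB=X^{\sigma/2}A'B_2=0\bmod X^\sigma$. The vectors $p\in\VV(\delta)$ with
$Ap=0\bmod X^{\sigma/2}$ are the $p=B_1z$ with $z\in\VV(\delta')$. For these,
\[
Ap=0\bmod X^\sigma
\iff A'z=0\bmod X^{\sigma/2}
\iff z\in B_2\,\VV(\delta^*),
\]
which proves~\eqref{eq:inv}.

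\emph{Cost.} A call with $\sigma>1$ performs two matrix products, so by
\textbf{F1} each level of the recursion above the leaves costs
$\OO(\kappa^\omega\M(\sigma))$. There are $\log_2\sigma$ such levels. By
\textbf{F3}, the $\sigma$ leaves cost $\OO(\sigma\kappa^\omega\log(\kappa))$
together.
\end{proof}

\subsection{Solving Problem~\ref{pbm:approx} by cutting expansions into windows}
\label{subsec:windows}

We now turn Problem~\ref{pbm:approx} into a congruence with
$\kappa\in\OO(\rho)$ and $\sigma\in\OO(D/\rho)$.

We may assume that $\sum_jN_j\le D+1$, as is also done in~\cite{CJNSV15}. Indeed,
if the sum is larger, we lower the bounds until it equals $D+1$, setting to zero
and discarding each $Q_j$ whose bound reaches $0$. As (c) consists of $D$ linear
equations over $\K$, the new instance has a solution, and this solves the old
one. The value of $\rho$ has not increased.

In particular $\rho\le D+1$, so there is a power of two $d\ge1$ such that
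$D+1\le\rho d<2(D+1)$. With $\alpha_i=\lceil M_i/d\rceil$ and
$\beta_j=\lceil N_j/d\rceil$, we have
\begin{equation}
\label{eq:sizes}
\rho d\le4D,\qquad
\sum_i\alpha_i\le\mu+\frac{D}{d}\le2\rho,\qquad
\sum_j\beta_j\le\nu+\frac{D+1}{d}\le2\rho .
\end{equation}
Cut the unknowns into pieces of length $d$: the tuples that satisfy (b)
correspond bijectively to the vectors $q=(q_{j,v})$ such that
\begin{equation}
\label{eq:pieces}
Q_j=\sum_{0\le v<\beta_j}X^{vd}q_{j,v},
\qquad \deg(q_{j,v})<\min(d,\,N_j-vd).
\end{equation}
Next, expand rational functions in decreasing powers of $X$, that is, in
$\K((X^{-1}))$. For such a series $S$, let the \emph{window} $[S]$ be the
polynomial formed by the terms of $S$ with exponent in $[0,2d)$. Define a matrix
$H$ over $\K[X]$ by
\begin{equation}
\label{eq:H}
H_{(i,u),(j,v)}=\left[X^{(u+v+1)d}\,\frac{F_{i,j}}{P_i}\right],
\qquad 1\le u\le\alpha_i,\quad 0\le v<\beta_j .
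\end{equation}
By~\eqref{eq:sizes}, $H$ has at most $2\rho$ rows and at most $2\rho$ columns.

\begin{lem}
\label{lem:windows}
Polynomials $Q_j$ as in~\eqref{eq:pieces} satisfy \textup{(c)} if and only if
$Hq=T\bmod X^{2d}$ for some vector $T$ of polynomials of degree less than $d$.
\end{lem}
\begin{proof}
Fix $i$. Let $E=\sum_jF_{i,j}Q_j/P_i$, and let $R$ be the remainder of
$\sum_jF_{i,j}Q_j$ modulo $P_i$. The terms of $E$ with negative exponent form the
series $R/P_i$. If $R\ne0$, the leading one has exponent
$\deg(R)-M_i\ge-\alpha_id$. Hence $R=0$ if and only if $E$ has no term with
exponent in $[-\alpha_id,0)$. Splitting this range into intervals of length $d$,
we get the equivalent condition that, for $1\le u\le\alpha_i$, the series
\[
X^{(u+1)d}E=\sum_{j,v}\left(X^{(u+v+1)d}\,\frac{F_{i,j}}{P_i}\right)q_{j,v}
\]
has no term with exponent in $[d,2d)$. Since $q_{j,v}$ is a polynomial of degree
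less than $d$, these terms do not change if we replace each series in parentheses
by its window. The sum then becomes the entry $(i,u)$ of $Hq$. Thus (c) holds if
and only if no entry of $Hq$ has a term with exponent in $[d,2d)$, which is the
claim.
\end{proof}

\inbox{
\begin{algo} \textbf{Solving Problem~\ref{pbm:approx} via one congruence
modulo $X^{2d}$.}
\label{algo:solve}
\begin{enumerate}[\bf 1.]
\item Ensure that $\sum_jN_j\le D+1$, choose $d$, and compute $H$
from~\eqref{eq:H}.
\item Let $\delta$ consist of the bounds $\min(d,N_j-vd)$ for the entries of $q$,
followed by the bound $d$ for each entry of $T$.
\item Apply Proposition~\ref{prop:rec} to $\sigma=2d$, $\delta$, and
$A=[\,H\;\;{-I}\,]$, obtaining $\delta^*$ and $B$.
\item If no entry of $\delta^*$ is positive, report that there is no solution.
Otherwise choose $h$ with $\delta^*_h>0$, read column $h$ of $B$ as $(q,T)$, and
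return the $Q_j$ of~\eqref{eq:pieces}.
\end{enumerate}
\end{algo}}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By Lemma~\ref{lem:windows} and~\eqref{eq:inv}, the vectors $q$ of the tuples
satisfying (b) and (c) are exactly the first parts of the vectors
$(q,T)\in B\,\VV(\delta^*)$. In such a vector, $T$ is the remainder of $Hq$ modulo
$X^{2d}$, so $q=0$ forces $T=0$. As $B$ is nonsingular, a solution thus exists if
and only if $\VV(\delta^*)\ne\{0\}$, that is, if and only if some $\delta^*_h$ is
positive. In that case the $h$th unit vector lies in $\VV(\delta^*)$, and column
$h$ of $B$ gives a solution. So Algorithm~\ref{algo:solve} is correct.

Only Steps~1 and~3 perform field operations. To write down $H$, we need the
coefficients of $X^{-1},\ldots,X^{-L_{i,j}}$ in $F_{i,j}/P_i$, where
$L_{i,j}=(\alpha_i+\beta_j)d$. They cost $\OO(\M(L_{i,j}))$ by \textbf{F2},
applied to $X^{-M_i}F_{i,j}$ and $X^{-M_i}P_i$ as series in $X^{-1}$.
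From~\eqref{eq:sizes} we get $L_{i,j}\le4\rho d$ and
$\sum_{i,j}L_{i,j}\le4\rho^2d$, so
\[
\sum_{i,j}\M(L_{i,j})\;\le\;\frac{\M(4\rho d)}{4\rho d}\sum_{i,j}L_{i,j}
\;\le\;\rho\,\M(4\rho d)\;\in\;\OO(\rho\,\M(D)).
\]
In Step~3, we have $\kappa\le4\rho$ and $\kappa\sigma\le32D$. Since
$\kappa\,\M(\sigma)\le\M(\kappa\sigma)$, Proposition~\ref{prop:rec} bounds the
cost of this step by $\OO(\rho^{\omega-1}\M(D)\log(D))$.
\end{proof}

\section{Applications to the decoding of Reed-Solomon codes}
\label{sec:rs}

The Guruswami-Sudan decoder~\cite{GS99} needs Problem~\ref{pbm:interp} with
$s=1$ and $m_1=\cdots=m_n=m\le\ell$. Then $\varrho\le\ell+1$ and $M=nm(m+1)/2$,
and Theorem~\ref{thm:interp} reads as follows.

\begin{cor}
Over any field, the Guruswami-Sudan interpolation step can be carried out
deterministically in $\OO(\ell^{\omega-1}\M(m^2n)\log(mn))$ operations.
\end{cor}

In~\cite{CJNSV15}, interpolation with re-encoding, in Wu's algorithm, and in
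soft-decoding is also reduced to Problem~\ref{pbm:approx}.
Algorithm~\ref{algo:solve} can serve as the solver in each of these reductions,
which removes the random choices and the field extensions used there.

\appendix
\makeatletter
\def\@seccntformat#1{Appendix\ \csname the#1\endcsname .\quad}
\makeatother

\section{On negative weights}
\label{app:neg}

Problem~\ref{pbm:interp} allows negative weights, and then $\Gamma$ need not be
downward closed. The following lemma completes the proof of
Proposition~\ref{prop:red} in this case.

\begin{lem}
Suppose that $\Gamma$ is nonempty and that some weight is negative. After
removing a known monomial factor from the unknown $Q$, which changes neither
$\varrho$ nor $M$, Step~1 of Algorithm~\ref{algo:red} can be done in
$\OO(\varrho M)$ operations.
\end{lem}
\begin{proof}
Number the variables so that $k_1<0$ is the least weight, and write
$\bj=(j_1,\bj')$. The set $\Gamma$ is stable under two moves: transferring one
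unit from a positive coordinate of $\bj'$ to $j_1$, and adding one to $j_1$ when
$|\bj|<\ell$. The first move shows that $\Gamma'=\{\bj':\bj\in\Gamma\}$ is
downward closed. One of the two moves applies whenever $j_1<\ell$, so the values
of $j_1$ on $\Gamma$ form an interval $\{a,\ldots,\ell\}$. In particular,
$\ell<a+|\Gamma|$.

Suppose that $f=a-m$ is positive. Replacing $(\ell,b)$ by $(\ell-f,\,b-fk_1)$
replaces $\Gamma$ by $\Gamma-f\be_1$. The polynomials~\eqref{eq:shape} for the old
parameters are the $Q=Y_1^fQ^*$, with $Q^*$ as in~\eqref{eq:shape} for the new
ones. At a point with $y_{r,1}\ne0$, the polynomials $Q$ and $Q^*$ have the same
multiplicity. At a point with $y_{r,1}=0$, both have multiplicity at least $m$,
because both are divisible by $Y_1^m$. So $Q$ solves the old instance if and only
if $Q^*$ solves the new one, and we may assume that $a\le m$. As
$m\le\binom{s+m-1}{s}$, this gives $\ell<2\varrho$.

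The sets $\{0,\ldots,\ell\}\times\{\bzero\}$ and $\{0\}\times\Gamma'$ are now
downward closed and of size $\OO(\varrho)$, so~\eqref{eq:pascal} handles them in
$\OO(\varrho M)$ operations. Each of the at most $|\Gamma|M$ required coefficients
then takes one multiplication:
\[
c_r(\bi,\bj)=c_r\big((i_1,\bzero),(j_1,\bzero)\big)\;
c_r\big((0,\bi'),(0,\bj')\big). \qedhere
\]
\end{proof}

\end{document}
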